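\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the log-normal law\\ for the number of automorphisms of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olsson and Wagner proved that the number of automorphisms is asymptotically log-normal for conditioned Galton--Watson trees and for P\'olya trees. We give short proofs that work directly with characteristic functions. They need no truncation of the parameter and no limit theorem for additive functionals. For Galton--Watson trees, the proof weakens the condition $\E\xi^5<\infty$ on the offspring distribution to $\E[\xi^2\log^2(1+\xi)]<\infty$ and gives a formula for the variance constant. For P\'olya trees and labeled trees, rooted or unrooted, one computation gives the mean, the variance and the limit law.

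\medskip\noindent
\textbf{Keywords:} automorphism group, Galton--Watson tree, P\'olya tree, characteristic function, central limit theorem
\end{abstract}

\section{Introduction}

A large random tree has many symmetries, most of which permute small isomorphic branches at a common vertex. The logarithm of the number of automorphisms is thus a sum of many small contributions, and one expects it to be approximately normal. This was proved for binary trees by B\'ona and Flajolet \cite{BF}, and for labeled trees by Isaev, Southwell and Zhukovskii \cite{ISZ}, who confirmed a conjecture of Yu \cite{Yu}; see also \cite{SW}. Olsson and Wagner \cite{OW} then settled the cases of P\'olya trees and of conditioned Galton--Watson trees whose offspring distribution has a finite fifth moment. The purpose of this paper is to prove their theorems more simply.

In a \textit{Galton--Watson tree} $\cT$, the numbers of children of the vertices are independent copies of a random variable $\xi$. We regard $\cT$ as an ordered tree, put $p_k=\Prob(\xi=k)$ and $\Phi(x)=\sum_k p_kx^k$, and always assume that
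\[
 \E\xi=1,\qquad 0<\nu:=\Var\xi<\infty .
\]
In particular $\cT$ is almost surely finite. The \textit{conditioned} tree $\cT_n$ is $\cT$ given that its number of vertices $|\cT|$ is $n$. Here $n$ runs through the values for which this event has positive probability.

A \textit{P\'olya tree} is an isomorphism class of trees. We write $\cP$ for the set of rooted P\'olya trees and $\mathcal U$ for the set of unrooted ones. Automorphisms ignore labels and the order of children, and they fix the root if there is one. Throughout, $F(T)=\log|\aut T|$.

\subsection{Results}

The following are Theorems 1--3 of \cite{OW}, the first with a weaker hypothesis.

\begin{theorem}\label{thm:GW}
Suppose that $\E\xi=1$, $\Var\xi>0$ and $\E[\xi^2\log^2(1+\xi)]<\infty$. Then
\[
 \frac{\log|\aut\cT_n|-\mu n}{\sqrt n}\xrightarrow{d}\mathrm N(0,\sigma^2),
\]
where the constants $\mu$ and $\sigma^2\ge0$ are given by \eqref{eq:mu} and \eqref{eq:sigma}.
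\end{theorem}

\begin{theorem}\label{thm:labeled}
Choose a labeled tree on $n$ vertices uniformly at random, either rooted or unrooted, and let $F_n$ be the logarithm of its number of automorphisms. Then
\begin{equation}\label{eq:claims}
 \E F_n=\mu n+O(1),\qquad \Var F_n=\sigma^2n+O(1),\qquad
 \frac{F_n-\mu n}{\sqrt n}\xrightarrow{d}\mathrm N(0,\sigma^2),
\end{equation}
where $\mu$ and $\sigma^2$ are given by \eqref{eq:constants} with $\alpha=1$.
\end{theorem}

\begin{theorem}\label{thm:Polya}
The statements \eqref{eq:claims} also hold for a uniformly chosen P\'olya tree on $n$ vertices, either rooted or unrooted, with $\mu$ and $\sigma^2$ given by \eqref{eq:constants} with $\alpha=0$.
\end{theorem}

The constants were evaluated numerically in \cite{OW}, from which we quote the values $\mu=0.0522901\ldots$, $\sigma^2=0.0394984\ldots$ for labeled trees and $\mu=0.1373423\ldots$, $\sigma^2=0.1967696\ldots$ for P\'olya trees.

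The proofs in \cite{OW} approximate $F$ by simpler parameters. For Galton--Watson trees, they combine exponential bounds on the probability that two trees agree up to a given level with the central limit theorem for almost local functionals \cite{RSW}, which in turn rests on Janson's work \cite{Janson}. (See \cite{RR} for a recent use of the same truncation method.) For P\'olya trees, the series $\sum_T|\aut T|^sx^{|T|}$ diverges when $s>0$. Large multiplicities are therefore cut off, and the variance of the error is estimated separately. The unrooted case then uses an approximation theorem of Stufler \cite{Stufler}.

We work instead with $|\aut T|^{it}$ for real $t$. It has modulus one, so nothing diverges and $F$ need not be approximated. For Galton--Watson trees we cut the tree along the path to a random vertex, which changes $F$ by at most $\log n$ and turns the generating function into a geometric series. The ratio of this series is found by a second-order Taylor expansion. The only bound on isomorphism probabilities that we need comes from the fact that isomorphic trees have the same size.

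Section~\ref{sec:prel} lists the classical tools that we use. Theorem~\ref{thm:GW} is proved in Section~\ref{sec:GW}. The other two theorems are proved for rooted trees in Section~\ref{sec:Polya} and for unrooted trees in Section~\ref{sec:unrooted}.

\section{Preliminaries}\label{sec:prel}

Let $T$ be a rooted tree with root branches $S_1,\dots,S_k$, and let $\mathrm{mult}(B)$ be the number of branches in the class $B\in\cP$. An automorphism permutes isomorphic branches and acts within each branch. Hence
\begin{equation}\label{eq:rec}
 F(T)=f(T)+\sum_{j=1}^kF(S_j),\qquad f(T)=\sum_{B\in\cP}\log(\mathrm{mult}(B)!).
\end{equation}
Clearly $0\le f(T)\le\log k!$ and $0\le F(T)\le|T|\log|T|$. Let $T-S_j$ be $T$ with the branch $S_j$ deleted, and let $m_j$ be the number of branches isomorphic to $S_j$, including $S_j$ itself. Then
\begin{equation}\label{eq:delete}
 f(T)=f(T-S_j)+\log m_j .
\end{equation}

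Apart from textbook analysis, we use three classical facts. The first is needed only for Theorem~\ref{thm:GW}, and the others only for Theorems~\ref{thm:labeled} and~\ref{thm:Polya}.

\medskip\noindent
\textit{The size of a Galton--Watson tree} \cite[Section 2.1]{Kolchin}. Let $d=\gcd\{k:p_k>0\}$ and $q_n=\Prob(|\cT|=n)$. Then $q_n=0$ unless $n\equiv1\pmod d$, and along this residue class
\begin{equation}\label{eq:size}
 q_n\sim\frac{d}{\sqrt{2\pi\nu}}\,n^{-3/2}.
\end{equation}

\noindent
\textit{The tree function} \cite{Lambert}. The power series $C(\zeta)$ defined by $Ce^{-C}=\zeta$ and $C(0)=0$ continues analytically to $\mathbb C\setminus[1/e,\infty)$. Near $1/e$ it is a convergent power series in $X=\sqrt{1-e\zeta}$, namely
\begin{equation}\label{eq:tree}
 C(\zeta)=1-\sqrt2\,X+\tfrac23X^2+\cdots .
\end{equation}

\noindent
\textit{The transfer theorem} \cite{FO}, \cite[Chapter VI and Lemma IX.2]{FS}. For $\eta>0$ let
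\[
 \Delta=\{x:|x|<1+\eta,\ x\ne1,\ |\arg(1-x)|<3\pi/4\}.
\]
If $A$ is analytic and $|A(x)|\le|1-x|^\gamma$ in $\Delta$, then $[x^n]A(x)=O(n^{-\gamma-1})$, with a constant that depends only on $\gamma$ and $\eta$. Moreover, $[x^n](1-x)^\beta\sim n^{-\beta-1}/\Gamma(-\beta)$ for non-integer $\beta$.

\medskip
All square roots and fractional powers are principal values.

\section{The automorphism group of Galton--Watson trees}\label{sec:GW}

Since $f(\cT)\le\log\xi!$, where $\xi$ now denotes the root degree, the hypothesis of Theorem~\ref{thm:GW} gives $\E f(\cT)^2<\infty$. Put
\begin{equation}\label{eq:mu}
 \mu=\E f(\cT),\qquad g(T)=f(T)-\mu,\qquad G(T)=F(T)-\mu|T| ,
\end{equation}
so that $G(T)=g(T)+\sum_jG(S_j)$.

Let $\cR$ be the random tree whose root has $k-1$ children with probability $kp_k$, and whose branches are independent copies of $\cT$. Equivalently, for every bounded function $\varphi$,
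\begin{equation}\label{eq:R}
 \E\varphi(\cR)=\E\sum_{j=1}^{\xi}\varphi(\cT-S_j),
\end{equation}
where $S_1,\dots,S_\xi$ are the branches of $\cT$. For $\re\lambda\ge0$ and $t\in\mathbb R$ define
\[
 u(T)=e^{-\lambda|T|+itG(T)},\qquad y=y(\lambda,t)=\E u(\cT),\qquad z=z(\lambda,t)=\E u(\cR).
\]
All three have modulus at most $e^{-\re\lambda}\le1$.

\subsection{Cutting the tree along a path}

Let $v$ be a vertex of depth $h$ in $T$. Deleting the edges of the path from the root to $v$ leaves trees $R_0,\dots,R_h$, rooted at the successive vertices of the path. Put $G^*(T,v)=\sum_{\ell=0}^hG(R_\ell)$. The stabilizer of $v$ in $\aut T$ is $\prod_\ell\aut R_\ell$, and its index is the size of the orbit of $v$. Since $\sum_\ell|R_\ell|=|T|$, it follows that
\begin{equation}\label{eq:orbit}
 0\le G(T)-G^*(T,v)\le\log|T| .
\end{equation}
The orbit--stabilizer theorem is used in the same way in \cite{OW} to compare rooted and unrooted trees. Decomposing along a path is the classical way to study the depth of a random vertex \cite{MM}.

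Choose a uniformly random vertex of $\cT_n$. Let $H_n$ be its depth and $G_n^*$ the corresponding value of $G^*$. By \eqref{eq:orbit}, it suffices to show that $G_n^*/\sqrt n\xrightarrow{d}\mathrm N(0,\sigma^2)$.

\begin{lemma}\label{lem:geom}
For $\re\lambda>0$, $t\in\mathbb R$ and every integer $h\ge0$,
\[
 \sum_{n}nq_n\,\E\big[e^{itG_n^*}\mathbf 1_{\{H_n\ge h\}}\big]\,e^{-\lambda n}=\frac{yz^h}{1-z}.
\]
\end{lemma}

\begin{proof}
Fix ordered trees $R_0,\dots,R_h$, and let $k_\ell-1$ be the root degree of $R_\ell$. To recover $(T,v)$ from these trees, we choose for each $\ell<h$ one of $k_\ell$ positions for the deleted edge. The root of $R_\ell$ then has $k_\ell$ children in $T$. The sum of $\Prob(\cT=T)$ over all the resulting pairs $(T,v)$ is therefore $\Prob(\cT=R_h)\prod_{\ell<h}\Prob(\cR=R_\ell)$. Consequently
\[
 \E\sum_{v\in\cT\text{ of depth }h}e^{-\lambda|\cT|+itG^*(\cT,v)}=yz^h .
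\]
Now sum over the depths $h,h+1,\dots$. All sums converge absolutely because $\re\lambda>0$.
\end{proof}

\subsection{The expansion at the origin}

Write $g=g(\cT)$ and $g_j=g(\cT-S_j)$, and define
\begin{equation}\label{eq:sigma}
 c=\E\sum_{j=1}^\xi g_j,\qquad b=\E\sum_{j=1}^\xi G(S_j)\log m_j,\qquad
 \sigma^2=\E g^2+2b-\frac{c^2}{\nu}.
\end{equation}
These expectations exist. First, $\sum_j|g_j|\le\xi(\mu+\log\xi!)$, which is integrable. Second, $\log m_j\le m_j-1$ is at most the number of other branches of the same size as $S_j$. Since $\E\xi(\xi-1)=\nu$ and $q_k^2=O(k^{-3})$, this gives
\begin{equation}\label{eq:dom}
 \E\sum_{j=1}^\xi\big(|S_j|+|G(S_j)|\big)\log m_j\le\nu\sum_{k\ge1}q_k^2\,k\,(1+\mu+\log k)<\infty .
\end{equation}

\begin{lemma}\label{lem:expand}
As $(\lambda,t)\to(0,0)$ with $\re\lambda\ge0$ and $t\in\mathbb R$,
\begin{equation}\label{eq:expand}
 (1-z)^2=\nu(2\lambda+\sigma^2t^2)+o(|\lambda|+t^2).
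\end{equation}
Moreover, $\sigma^2\ge0$.
\end{lemma}

\begin{proof}
Put $u_j=u(S_j)$, $\Pi_j=u_1\cdots u_j$ and $\Pi=\Pi_\xi$, with $\Pi_0=1$. These variables are bounded by $1$ in modulus and tend to $1$ pointwise, and $y\to1$. We have $e^\lambda u(\cT)=e^{itg}\Pi$ and $\E\Pi=\Phi(y)$. As $|e^{itg}-1-itg|\le t^2g^2/2$, dominated convergence gives
\begin{equation}\label{eq:y}
 e^\lambda y=\Phi(y)+it\,\E[g\Pi]-\tfrac12t^2\E g^2+o(t^2).
\end{equation}
For the middle term we use $\E g=0$, the telescoping sum $\Pi-1=\sum_j(u_j-1)\Pi_{j-1}$, and the identity $g=g_j+\log m_j$ from \eqref{eq:delete}:
\[
 \E[g\Pi]=\E\sum_{j=1}^\xi(u_j-1)\Pi_{j-1}\,g_j+\E\sum_{j=1}^\xi(u_j-1)\Pi_{j-1}\log m_j .
\]
Given $\xi$, the variable $u_j$ has mean $y$ and is independent of $\Pi_{j-1}g_j$. So the first term is $(y-1)(c+o(1))$. In the second term, $|u_j-e^{itG(S_j)}|\le|\lambda||S_j|$, while $(e^{itG(S_j)}-1)/t$ tends to $iG(S_j)$ and has modulus at most $|G(S_j)|$. By \eqref{eq:dom} and dominated convergence, this term is $ibt+o(|t|)+O(|\lambda|)$.

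Since $\Phi''$ is continuous on the closed unit disc, $\Phi(y)=y+(\frac\nu2+o(1))(1-y)^2$. Also $e^\lambda y=y+\lambda+o(|\lambda|)$. Thus \eqref{eq:y} becomes
\[
 \lambda=\tfrac\nu2(1-y)^2-ict(1-y)-\big(b+\tfrac12\E g^2\big)t^2+o\big(|\lambda|+t^2+|1-y|^2\big).
\]
This forces $|1-y|^2=O(|\lambda|+t^2)$. Multiplying by $2\nu$ and completing the square, we obtain
\begin{equation}\label{eq:square}
 \big(\nu(1-y)-ict\big)^2=\nu(2\lambda+\sigma^2t^2)+o(|\lambda|+t^2).
\end{equation}
On the other hand, \eqref{eq:R} and dominated convergence give
\[
 e^\lambda z=\E\sum_{j=1}^\xi e^{itg_j}\prod_{\ell\ne j}u_\ell=\Phi'(y)+ict+o(|t|),
\]
and $\Phi'(y)=1-(\nu+o(1))(1-y)$. Hence $1-z=\nu(1-y)-ict+o(|\lambda|^{1/2}+|t|)$, and \eqref{eq:expand} follows from \eqref{eq:square}.

Suppose that $\sigma^2<0$, and let $\lambda\downarrow0$ with $t^2=-2\lambda/\sigma^2$. By \eqref{eq:expand}, $|1-z(\lambda,t)|^2=o(\lambda)$ and $(1-z(\lambda,0))^2\sim2\nu\lambda$. This contradicts $|z(\lambda,t)|\le z(\lambda,0)\le1$.
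\end{proof}

\subsection{Asymptotic normality}

It remains to extract a coefficient in Lemma~\ref{lem:geom}. Fix $\tau\in\mathbb R$. From now on, $y$ and $z$ are evaluated at
\[
 t=\frac{\tau}{\sqrt n},\qquad\lambda=\frac wn,\qquad\text{where } w=1+i\theta,\quad|\theta|\le\frac{\pi n}d .
\]

\begin{lemma}\label{lem:bound}
For fixed $\theta$ we have $\sqrt n(1-z)\to\psi(w):=\sqrt{\nu(2w+\sigma^2\tau^2)}$. There is also a constant $\kappa>0$ such that $|z|\le1-\kappa|\lambda|^{1/2}$ for all large $n$ and all $|\theta|\le\pi n/d$.
\end{lemma}

\begin{proof}
We have $t^2\le\tau^2|\lambda|$ and $|2\lambda+\sigma^2t^2|\ge2|\lambda|$. The number $2\lambda+\sigma^2t^2$ lies in the right half-plane, so the argument of its square root lies in $[-\pi/4,\pi/4]$. As $\re(1-z)\ge0$, Lemma~\ref{lem:expand} gives
\[
 1-z=(1+o(1))\sqrt{\nu(2\lambda+\sigma^2t^2)}\qquad\text{as }\lambda\to0 .
\]
This proves the first claim. It also shows that $\re(1-z)\ge(1+o(1))\sqrt{\nu|\lambda|}$. Since $|z|^2=1-2\re(1-z)+O(|\lambda|)$, the second claim holds for $|\lambda|\le\delta$, with some $\delta>0$.

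If $|\lambda|>\delta$ and $n$ is large, then $\omega=\theta/n$ satisfies $\delta/2\le|\omega|\le\pi/d$, and
\[
 \big|z-\E e^{-i\omega|\cR|}\big|\le\E\big|e^{-|\cR|/n+itG(\cR)}-1\big|\to0
\]
uniformly in $\omega$. The root of $\cR$ has a child with positive probability, so by \eqref{eq:size} the variable $|\cR|$ takes two values that differ by $d$. Hence $|\E e^{-i\omega|\cR|}|<1$ on this compact range of $\omega$, and $|z|$ is bounded away from $1$. Since $\lambda$ is bounded, decreasing $\kappa$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Fix $a>0$ and put $h=\lceil a\sqrt n\,\rceil$. The series in Lemma~\ref{lem:geom} is supported on $n\equiv1\pmod d$, so Fourier inversion gives
\[
 n^{3/2}q_n\,\E\big[e^{i\tau G_n^*/\sqrt n}\,\mathbf 1_{\{H_n\ge h\}}\big]
 =\frac d{2\pi}\int_{-\pi n/d}^{\pi n/d}\frac{e^w\,y\,z^h}{\sqrt n\,(1-z)}\,\mathrm d\theta .
\]
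By Lemma~\ref{lem:bound}, the integrand tends to $e^{w}e^{-a\psi(w)}/\psi(w)$, and its modulus is at most $e\kappa^{-1}\exp(-a\kappa|\theta|^{1/2})$. We may therefore pass to the limit under the integral. The Laplace transform of the heat kernel is
\[
 \int_0^\infty e^{-wx}\,\frac1{\sqrt{2\pi\nu x}}\exp\Big(-\frac{\nu a^2}{2x}-\frac{\sigma^2\tau^2x}2\Big)\mathrm dx=\frac{e^{-a\psi(w)}}{\psi(w)} .
\]
Inverting it at $x=1$ and using \eqref{eq:size}, we find that
\[
 \E\big[e^{i\tau G_n^*/\sqrt n}\,\mathbf 1_{\{H_n\ge a\sqrt n\}}\big]\longrightarrow e^{-\nu a^2/2}\,e^{-\sigma^2\tau^2/2}.
\]
The case $\tau=0$ shows that $\Prob(H_n<a\sqrt n)\to1-e^{-\nu a^2/2}$. Hence
\[
 \limsup_{n\to\infty}\big|\E e^{i\tau G_n^*/\sqrt n}-e^{-\sigma^2\tau^2/2}\big|\le2\big(1-e^{-\nu a^2/2}\big).
\]
Let $a\to0$. The theorem follows from L\'evy's continuity theorem and \eqref{eq:orbit}.
\end{proof}

As an example, take full binary trees ($p_0=p_2=1/2$), and let $W(B)$ be the probability that $\cT$ lies in the class $B$. Then $c=-\mu$, and \eqref{eq:mu} and \eqref{eq:sigma} read
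\[
 \mu=\frac{\log2}2\sum_{B\in\cP}W(B)^2,\qquad
 \sigma^2=\mu\log2-2\mu^2+2\log2\sum_{B\in\cP}W(B)^2G(B).
\]
Summing over small trees gives $\mu\approx0.0939$ and $\sigma^2\approx0.0252$, in agreement with \cite[Table~1]{OW}.

\section{The automorphism group of P\'olya trees and labeled trees}\label{sec:Polya}

Let $\alpha=0$ for P\'olya trees and $\alpha=1$ for labeled trees. Throughout this section and the next, $s=-\alpha+it$ with $t$ real. Put
\[
 P(x,s)=\sum_{B\in\cP}u_B,\qquad u_B=|\aut B|^s\,x^{|B|}.
\]
There are at most $4^n$ rooted trees on $n$ vertices and $|u_B|\le|x|^{|B|}$, so the series converges for $|x|<1/4$. A tree $B$ on $n$ vertices has $n!/|\aut B|$ labelings. In both rooted models we therefore have
\begin{equation}\label{eq:cf}
 \E e^{itF_n}=\frac{[x^n]P(x,s)}{[x^n]P(x,-\alpha)} .
\end{equation}

\subsection{The dominant singularity}

A rooted tree is a root together with a multiset of branches. As in \cite{OW}, equation \eqref{eq:rec} thus gives $P(x,s)=x\prod_B\sum_{m\ge0}m!^s\,u_B^m$. Multiplying by $e^{-P}=\prod_Be^{-u_B}$, we find that, near $x=0$,
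\begin{equation}\label{eq:compose}
 P(x,s)=C(Z(x,s)),\qquad Z(x,s)=x\prod_{B\in\cP}\Big(e^{-u_B}\sum_{m\ge0}m!^s\,u_B^m\Big).
\end{equation}
This use of the tree function is classical for $s=0$ (see \cite{GJW}), and it appears in \cite{Olsson} for $s=-2$.

The factor belonging to $B$ equals $1+e^{-u_B}\sum_{m\ge2}(m!^s-1/m!)\,u_B^m$. For $|x|\le r<1/2$, its difference from $1$ has $j$-th derivative in $t$ of order $O(|B|^{2j}r^{2|B|})$ for each fixed $j\ge0$, because $F(B)\le|B|^2$ and $\log m!\le m^2$. These bounds are summable over $B$. So $Z$ is analytic in $x$ for $|x|<1/2$ and smooth in $(x,t)$. Smoothness in $t$ is all that we shall need.

At $t=0$ we have
\[
 Z(x,0)=x\exp\Big(\sum_{B\in\cP}\sum_{j\ge2}\frac{x^{j|B|}}j\Big),\qquad Z(x,-1)=x .
\]
Both series begin with $x$ and have non-negative coefficients. Hence $Z(\rho,-\alpha)=1/e$ for a unique $\rho\in(0,1/e]$, and $Z_x(\rho,-\alpha)>0$. By the implicit function theorem there is a smooth complex-valued function $\rho(t)$, defined for small $t$, with $\rho(0)=\rho$ and $Z(\rho(t),s)=1/e$. We keep $t$ so small that $|\rho(t)|<2/5$.

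We state the next lemma for a general function $D$ in place of $C$, so that it also covers unrooted trees.

\begin{lemma}\label{lem:sing}
Let $D(\zeta)$ be analytic in $\mathbb C\setminus[1/e,\infty)$. Suppose that near $1/e$ it is a convergent power series in $X=\sqrt{1-e\zeta}$ whose first non-zero term of odd degree is $D_*X^{2\beta}$. Then
\begin{equation}\label{eq:quasi}
 [x^n]D(Z(x,s))=a_n(t)\,n^{-\beta-1}\rho(t)^{-n},
\end{equation}
where $a_n$, $a_n'$ and $a_n''$ converge uniformly on an interval around $0$, and $\lim a_n(0)\ne0$.
\end{lemma}

\begin{proof}
Write $1-eZ(\rho(t)x,s)=(1-x)k(x,t)$. The function $k$ is smooth, it is analytic in $x$ for $|x|<5/4$, and $k(1,0)>0$.

We claim that $(1-x)k(x,t)\notin(-\infty,0]$ for $x\in\overline\Delta\setminus\{1\}$, provided that $\eta$ and $|t|$ are small. In a fixed small open disc around $x=1$, this holds because $|\arg k|<\pi/4$. On the rest of the closed unit disc we have $\re Z(\rho x,-\alpha)<1/e$, since the coefficients are non-negative and the linear one is positive. By compactness, this inequality persists for small $t$ and on a neighborhood of that set. This proves the claim.

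Thus $D(Z(\rho(t)x,s))$ is analytic in $\Delta$ and smooth in $t$. Near $x=1$ we have $X=\sqrt{1-x}\sqrt{k(x,t)}$, so it is an analytic function of $\sqrt{1-x}$ in a fixed disc, and it depends smoothly on $t$. Taylor's formula in the variable $\sqrt{1-x}$ gives
\[
 D(Z(\rho(t)x,s))=A(x,t)+D_*\,k(1,t)^\beta(1-x)^\beta+O\big(|1-x|^{\beta+1/2}\big),
\]
where $A$ is a polynomial in $x$ of degree less than $\beta$. The same bound holds for the first two $t$-derivatives of the remainder. These bounds are uniform in $t$, and by compactness they extend to all of $\Delta$. Apply the transfer theorem to the remainder and to these two derivatives. It shows that $a_n(t)\to D_*\,k(1,t)^\beta/\Gamma(-\beta)$ uniformly, together with two derivatives.
\end{proof}

\subsection{Mean, variance and asymptotic normality}\label{sec:moments}

We finish with the usual quasi-power argument \cite{Hwang}, restricted to characteristic functions. By \eqref{eq:tree}, Lemma~\ref{lem:sing} applies to $D=C$ with $\beta=1/2$. Put $\Lambda(t)=\log(\rho/\rho(t))$. For small $t$ and large $n$, equations \eqref{eq:cf}--\eqref{eq:quasi} give
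\[
 \log\E e^{itF_n}=n\Lambda(t)+\log\frac{a_n(t)}{a_n(0)} .
\]
The last term vanishes at $t=0$, and its first two derivatives are bounded uniformly in $n$ and $t$. Differentiating once and twice at $t=0$, we obtain
\[
 \E F_n=\mu n+O(1),\qquad\Var F_n=\sigma^2n+O(1),\qquad\text{where }\mu=-i\Lambda'(0),\quad\sigma^2=-\Lambda''(0).
\]
In particular, $\mu$ is real and $\sigma^2\ge0$. Taking $t=\tau/\sqrt n$ instead, we obtain
\[
 \log\E e^{i\tau F_n/\sqrt n}=i\mu\tau\sqrt n-\tfrac12\sigma^2\tau^2+o(1).
\]
This proves Theorems~\ref{thm:labeled} and~\ref{thm:Polya} for rooted trees.

To make the constants explicit, put $K(r,s)=\log Z(e^r,s)$ and let $\partial_s$ stand for $-i\partial_t$. Differentiating the identity $K(\log\rho(t),s)=-1$ twice gives
\begin{equation}\label{eq:constants}
 \mu=\frac{K_s}{K_r},\qquad\sigma^2=\frac{K_{ss}-2\mu K_{rs}+\mu^2K_{rr}}{K_r},\qquad\text{at }(r,s)=(\log\rho,-\alpha).
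\end{equation}
By \eqref{eq:compose}, these derivatives are given by sums over $B\in\cP$ that converge geometrically in $|B|$.

\section{Automorphisms of unrooted trees}\label{sec:unrooted}

Let $U(x,s)=\sum_{T\in\mathcal U}|\aut T|^sx^{|T|}$. For both unrooted models, \eqref{eq:cf} holds with $U$ in place of $P$. We use the identity
\begin{equation}\label{eq:unrooted}
 U(x,s)=P(x,s)-\tfrac12P(x,s)^2+\big(2^s-\tfrac12\big)P(x^2,2s).
\end{equation}
This weighted form of Otter's formula \cite{Otter} is from \cite{OW}. For completeness, we derive it from the standard dissymmetry bijection \cite[Section 4.1]{BLL}.

The center of a tree $T$ is a vertex or an edge, and it is fixed by $\aut T$. Map each vertex other than the center to the directed edge by which one leaves it towards the center. (For an endpoint of a central edge, this is the central edge.) Map each edge other than the center to its orientation away from the center. Together these maps form a bijection onto the directed edges of $T$. It commutes with automorphisms, so it matches orbits and preserves stabilizers.

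Give each orbit the weight $|\text{stabilizer}|^s\,x^{|T|}$, and sum over all orbits and all $T\in\mathcal U$. Vertices contribute $P(x,s)$, centers contribute $U(x,s)$, and directed edges contribute $P(x,s)^2$. A tree with a marked edge is an unordered pair of rooted trees, with an extra factor $2$ in the stabilizer when the two are equal. Hence
\[
 P(x,s)+\tfrac12\big(P(x,s)^2-P(x^2,2s)\big)+2^sP(x^2,2s)=U(x,s)+P(x,s)^2,
\]
which is \eqref{eq:unrooted}.

By \eqref{eq:compose}, the first two terms on the right of \eqref{eq:unrooted} equal $D(Z(x,s))$, where
\[
 D=C-\tfrac12C^2=\tfrac12-\tfrac12(1-C)^2=\tfrac12-X^2+\tfrac{2\sqrt2}3X^3+\cdots .
\]
So Lemma~\ref{lem:sing} applies with $\beta=3/2$. The coefficient of $x^n$ in the last term of \eqref{eq:unrooted} is $O(n^42^n)$, and so are its first two $t$-derivatives. Since $|\rho(t)|<2/5$, this term changes $a_n$, $a_n'$ and $a_n''$ by exponentially small amounts. Thus $[x^n]U(x,s)$ also has the form \eqref{eq:quasi}, with the same function $\rho(t)$. The argument of Section~\ref{sec:moments} now gives \eqref{eq:claims} with the same constants as for rooted trees. This completes the proofs of Theorems~\ref{thm:labeled} and~\ref{thm:Polya}.\qed

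\end{document}
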